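\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\linspan}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\title{Few monomials beyond the cactus barrier}
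\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the dimension of the space of forms of large degree $d$ in $n+1$ variables.
A general form has border rank about $N/(n+1)$, but because of the cactus barrier
no matrix of linear forms proves a lower bound above roughly $N/2^{n-1}$.
We give forms of border rank at least $(1-\varepsilon)N/(n+1)$ whose number of monomials,
and whose coefficients, do not depend on $d$.
They are $G(x_0^m,\dots,x_n^m)$ for one fixed form $G$ with algebraically independent coefficients.
A fixed finite set of constants similarly suffices on every projective variety.
The proof is a rank method whose matrix is additive but not linear in the form:
it is built from derivations of the base field.
We explain why such methods escape the barrier, and we show that the barrier returns for forms with rational coefficients.
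\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
border rank, Waring rank, rank methods, cactus barrier, sparse polynomials, derivations
}

\section{Introduction}

We work over $\CC$. The letter $\kk$ denotes a subfield of $\CC$, and all varieties are irreducible.

\subsection{Border rank and the cactus barrier}
\label{sec_intro_barrier}

Let $X\subset\PP(W)$ be a projective variety of dimension $n$ that spans $\PP(W)$,
and let $\hat X\subset W$ be its affine cone.
The $X$\emph{-rank} of $F\in W$ is the least $r$ such that $F$ is a sum of $r$ elements of $\hat X$.
The $X$\emph{-border rank} $\br_X(F)$ is the least $r$ such that $F$ is in the Zariski closure of the set of such sums.
For the Veronese variety $X=\nu_d(\PP^n)$, the space $W$ consists of the forms of degree $d$ in $x_0,\dots,x_n$,
and $\hat X$ consists of the $d$-th powers of linear forms.
In this case we write $\br(F)$, and we put
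\[
   N_d:=\binom{n+d}{n}.
\]

By the Alexander--Hirschowitz theorem \cite{AH95}, for $d\geqslant 5$ the largest border rank of a form is
$\lceil N_d/(n+1)\rceil$, and almost every form attains it.
It is much harder to exhibit a simply described sequence of forms that comes close to this value.
This is an instance of the problem of finding hay in a haystack \cite{LM25}.

The usual tool is a matrix $M$ of linear forms on $W$.
If $M$ has rank at most $k$ on $\hat X$, then $\br_X(F)\geqslant \rk M(F)/k$.
Following \cite{Buc26}, we call this a \emph{linear rank method}.
The main theorem of \cite{Buc26}, which builds on \cite{BB14, Gal17} and explains the barriers of \cite{EGOW18, GMOW19},
has the following consequence.

\begin{quote}
\emph{Cactus barrier.}
Suppose that the linear spans of the finite subschemes of degree at most $g$ of the smooth locus of $X$
cover a dense subset of $\PP(W)$.
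If a matrix $M$ of linear forms has rank at most $k$ on $\hat X$, then $\rk M(F)\leqslant k\cdot g$ for every $F\in W$.
\end{quote}

For the Veronese variety, by \cite[Thm~3]{BR13} one may take
\begin{equation}\label{equ_cactus_number}
   g=2N_{\lfloor d/2\rfloor}.
\end{equation}
For fixed $n$ and $d\to\infty$ this is $(1+o(1))N_d/2^{n-1}$.
Thus for $n\geqslant 4$ linear rank methods miss the maximal border rank by a factor of at least about $2^{n-1}/(n+1)$.

\subsection{Forms with few monomials}
\label{sec_intro_sparse}

Our main result closes this gap asymptotically, using forms with a bounded number of terms.

\begin{thm}\label{thm_sparse_intro}
   Let $q\geqslant n\geqslant 1$, and let $G$ be a form of degree $q$ in $x_0,\dots,x_n$
   whose $N_q$ coefficients are algebraically independent over $\QQ$.
   Then for every $m\geqslant 1$ the form $G(x_0^m,\dots,x_n^m)$ of degree $d=mq$ satisfies
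   \[
      \br\bigl(G(x_0^m,\dots,x_n^m)\bigr)\ \geqslant\ \frac{N_{d-n(m-1)}}{n+1}
      \ \geqslant\ \Bigl(1-\frac nq\Bigr)^{n}\cdot\frac{N_d}{n+1}.
   \]
\end{thm}

Take $q\geqslant n^2/\varepsilon$ and choose $G$ once.
Then every form in the sequence has border rank at least $(1-\varepsilon)N_d/(n+1)$,
although only the exponents change with $m$.
By the Lindemann--Weierstrass theorem, one may use as coefficients the numbers $\exp(\sqrt p)$ for the first $N_q$ primes~$p$.
Smaller values of $q$ already break the barrier by an exponential factor.
For $q=3n$ and large $m$, the bound is about $(4/3)^n/(2n+2)$ times the number \eqref{equ_cactus_number}.

Section~\ref{sec_sparse} extends the theorem to all degrees and to Segre--Veronese varieties.
It also shows that \emph{every} form of large degree acquires nearly maximal border rank
after a general change of a bounded number of its coefficients, at positions fixed in advance.

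When the coefficients are only partly independent, the bound is proportional to their transcendence degree.

\begin{thm}\label{thm_trdeg_intro}
   Let $G$ be a form divisible by $x_0^n x_1\cdots x_n$,
   and let $\tau$ be the transcendence degree over $\QQ$ of the field generated by its coefficients.
   Then for every $m\geqslant 1$
   \[
      \br\bigl(G(x_0^m,\dots,x_n^m)\bigr)\ \geqslant\ \frac{\tau\cdot m^n}{n+1}.
   \]
   The constant $\frac1{n+1}$ is optimal.
\end{thm}

Counting parameters gives only $\tau/(n+1)$.
Theorem~\ref{thm_trdeg_intro} says that a decomposition has to pay for each parameter $m^n$ times.

A bounded number of constants also suffices on any other variety.
For a projective variety $X$ with homogeneous coordinate ring $A=\bigoplus A_j$,
let $X_d\subset\PP(A_d^*)$ be its $d$-th Veronese reembedding.

\begin{thm}\label{thm_any_variety_intro}
   Let $X$ be a projective variety of dimension $n\geqslant 1$, defined over an algebraically closed subfield $\kk\subset\CC$.
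   Let $0<\varepsilon<1$ and $\tau=\lceil(2n/\varepsilon)^n\rceil$,
   and let $t_1,\dots,t_\tau\in\CC$ be algebraically independent over $\kk$.
   Then for every sufficiently large $d$ there are $F_1,\dots,F_\tau\in A_d^*$, defined over $\kk$, such that
   \[
      \br_{X_d}(t_1F_1+\dots+t_\tau F_\tau)\ \geqslant\ (1-\varepsilon)\frac{\dim A_d}{n+1}.
   \]
\end{thm}

Each $F_i$ is a sum of points of $\hat X_d$, and the only conditions on these points are linear independence conditions.
For large $d$ the maximal $X_d$-border rank is $\lceil \dim A_d/(n+1)\rceil$ by \cite{AH00},
so the bound is again optimal up to the factor $1-\varepsilon$.

\subsection{Additive rank methods}
\label{sec_intro_additive}

A rank method bounds the $X$-rank as soon as $M(F+F')=M(F)+M(F')$.
The proof of the cactus barrier also uses that $M$ commutes with scalars.
The field $\CC$ has many additive maps to itself that are not $\CC$-linear, and among them are its derivations.

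\begin{defin}\label{def_D}
   Fix coordinates $W=\CC^N$.
   Let $\Der_\kk(\CC)$ be the complex vector space of derivations $\delta\colon\CC\to\CC$ that vanish on $\kk$.
   For $F\in W$, let $\delta F\in W$ be the vector obtained by applying $\delta$ to each coordinate of $F$.
   Define the linear subspace
   \[
      D_\kk(F):=\set{\delta F\mid \delta\in\Der_\kk(\CC)}\subset W.
   \]
\end{defin}

We say that $X$ is \emph{defined over} $\kk$ if its ideal is generated by polynomials with coefficients in $\kk$.
The three theorems above follow from one inequality.

\begin{thm}[Differential rank method]\label{thm_method_intro}
   Suppose $X\subset\PP(W)$ has dimension $n$ and is defined over $\kk$.
   Let $M$ be a matrix of linear forms on $W$ with rank at most $k$ on $\hat X$.
   Then for every $F\in W$
   \[
      \dim\sum_{v\in D_\kk(F)}\im M(v)\ \leqslant\ (n+1)\cdot k\cdot\br_X(F).
   \]
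\end{thm}

The left hand side is the rank of a block matrix
\begin{equation}\label{equ_block}
   \bigl(M(\delta_1F)\mid M(\delta_2F)\mid\dots\mid M(\delta_\tau F)\bigr),
\end{equation}
which is additive in $F$.
The essential point is that the factor $n+1$ does not depend on the number of blocks.
We can therefore use a matrix $M$ with many more rows than columns, and let the derivations supply the missing columns.

\subsection{Prior work}

Explicit forms whose catalecticant matrices have maximal rank are known, see for instance \cite{GL19}.
For fixed $n$ they give border rank at least about $N_d/2^n$.
For tensors in $\CC^m\otimes\CC^m\otimes\CC^m$, explicit lower bounds of $2.02m$ and $3m-o(m)$
are proved in \cite{LM25} and \cite{Lov26}, respectively. Both are below the cactus number $6m-4$.
The articles \cite{GMR23} and \cite{DM26} give methods that distinguish secant varieties from cactus varieties.

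Nearly maximal border rank has so far been obtained by counting parameters.
One can take all $\dim W$ coordinates algebraically independent.
One can also replace independence by integers with exponentially many digits or by algebraic numbers of very large degree,
see \cite[Ch.~9]{BCS97}, \cite{KV22} and \cite{Nar26}.
In these constructions the number of different coefficients grows with the lower bound.
To my knowledge, no sequence of forms with a bounded number of terms
was known to have border rank above \eqref{equ_cactus_number}.

The ingredients of Theorem~\ref{thm_method_intro} are classical.
When $M(F)$ is just the column vector $F$, the theorem is the transcendence degree bound
that goes back to Motzkin and Belaga, see \cite[Ch.~5]{BCS97}.
That the derivative of a decomposition lies in a sum of tangent spaces is the idea of Terracini's lemma \cite{Ter11}.
Differentiating with respect to one group of variables and then applying a rank method in the others
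also occurs in circuit complexity, for instance in \cite{KNS16}.
The contribution here is to combine these ideas so that the number of constants no longer grows with the bound.

\subsection{Limits of the results}

Our forms are explicit in the sense that one fixed finite list of complex numbers serves for all degrees.
They are not explicit in the stricter sense of \cite{LM25}, which asks for integer coefficients computable in polynomial time.
I do not know whether Theorem~\ref{thm_sparse_intro} holds for some $G$ with integer coefficients.
The exceptional $G$ form a proper closed subset for each $m$, but the union of these subsets could contain all rational points.
Proposition~\ref{prop_additive_barrier} shows that, in the range beyond the cactus barrier,
no additive rank method can settle this question.

Because of the factor $n+1$, the method is suited to varieties whose dimension is small compared to their embedding.
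We obtain no new bound for tensors of order three.

\section{Derivations and arcs}
\label{sec_derivations}

This section recalls two standard facts.
The first one rests on the following properties of derivations in characteristic zero \cite[Ch.~VIII, \S5]{Lan02}.
A derivation of a purely transcendental extension may be prescribed arbitrarily on a transcendence basis,
and a derivation extends uniquely to any algebraic extension.

\begin{lemma}\label{lem_D}
   Let $F\in W=\CC^N$.
   \begin{enumerate}
      \item\label{item_linear}
      If $F=H+t_1F_1+\dots+t_\tau F_\tau$ with $H,F_i\in\kk^N$ and $t_1,\dots,t_\tau$ algebraically independent over $\kk$,
      then $D_\kk(F)$ is the linear span of $F_1,\dots,F_\tau$.
      \item\label{item_trdeg}
      In general, $\dim D_\kk(F)=\trdeg_\kk \kk(F)$, where $\kk(F)$ is the field generated by the coordinates of $F$.
   \end{enumerate}
\end{lemma}

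\begin{proof}
   Suppose $t_1,\dots,t_\tau$ are algebraically independent over $\kk$.
   Completing them to a transcendence basis of $\CC$ over $\kk$, we see that
   $(\delta t_1,\dots,\delta t_\tau)$ takes every value in $\CC^\tau$ as $\delta$ runs through $\Der_\kk(\CC)$.
   In the setting of (\ref{item_linear}) we have $\delta F=\sum(\delta t_i)F_i$, and the claim follows.

   For (\ref{item_trdeg}), choose coordinates $t_1,\dots,t_\tau$ of $F$ that form a transcendence basis of $\kk(F)$ over~$\kk$.
   By the above, the projection $D_\kk(F)\to\CC^\tau$ onto the corresponding positions is surjective.
   It is injective, because a derivation that vanishes on $\kk(t_1,\dots,t_\tau)$ also vanishes on the algebraic extension $\kk(F)$.
\end{proof}

The second fact describes border rank in terms of formal arcs; for tensors see \cite[Ch.~20]{BCS97}.
Let $K=\CC((z))$ be the field of Laurent series.

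\begin{lemma}\label{lem_arc}
   Let $U\subset\hat X$ be a dense open subset, and suppose $\br_X(F)\leqslant r$ with $r\geqslant 1$.
   Then there are $K$-points $p_1,\dots,p_r$ of $U$ such that
   $F_z:=p_1+\dots+p_r$ has coordinates in $\CC[[z]]$ and $F_z\equiv F \pmod z$.
\end{lemma}

\begin{proof}
   Consider the addition map $U^r\to W$.
   Since $U^r$ is dense in $\hat X^r$, the closure of its image contains $F$.
   Let $Y$ be a projective closure of $U^r$, and let $Z\subset Y\times W$ be the closure of the graph of this map.
   The variety $Z$ contains the graph as a dense open subset.
   The projection $Z\to W$ is proper, so some point $y\in Z$ lies over $F$.

   Choose an irreducible curve $C\subset Z$ that contains $y$ and meets the graph.
   The completed local ring of the normalisation of $C$ at a point over $y$ is isomorphic to $\CC[[z]]$.
   We obtain a morphism $\Spec\CC[[z]]\to Z$ that maps the closed point to $y$ and the generic point into the graph.
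   The generic point gives the required element of $U^r(K)$.
\end{proof}

\section{Differentiating a rank method}
\label{sec_method}

Let $M$ be a matrix of linear forms on $W$, and in this section let $k$ be the maximal rank of $M$ on $\hat X$.
We may assume $k\geqslant 1$, since otherwise $M=0$.
Put
\[
   U:=\set{p\in\hat X \mid \hat X \text{ is smooth at } p \text{ and } \rk M(p)=k}.
\]
This is a dense open subset of $\hat X$, and it does not contain $0$.
For a $K$-point $p$ of $U$, let $T_p\subset K^N$ be the tangent space,
that is, the common kernel of the differentials $df_p$ for $f$ in the ideal of $\hat X$.
It has dimension $n+1$ over $K$, and it contains $p$ because $\hat X$ is a cone.

\begin{lemma}\label{lem_tangent}
   For every $K$-point $p$ of $U$, the space $E_p:=\sum_{v\in T_p}\im M(v)$ has dimension at most $(n+1)k$ over $K$.
\end{lemma}

\begin{proof}
   After row and column operations over $K$ we may assume that
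   \[
      M(p)=\begin{pmatrix} \mathrm{Id}_k&0\\0&0\end{pmatrix}.
   \]
   The minors of size $k+1$ of the new matrix are $K$-linear combinations of those of the old one,
   and the latter belong to the ideal of $\hat X$.
   Hence the differentials of the new minors at $p$ vanish on $T_p$.

   For $i,j>k$, take the minor with rows $1,\dots,k,i$ and columns $1,\dots,k,j$.
   Its differential at $p$ in the direction $v$ is the entry $M(v)_{ij}$.
   Thus for $v\in T_p$ the lower right block of $M(v)$ is zero.
   In other words, all columns of $M(v)$ after the first $k$ lie in $\im M(p)$.

   Choose a basis $p,v_1,\dots,v_n$ of $T_p$.
   Then $E_p$ is spanned by the first $k$ columns of each of the $n+1$ matrices $M(p),M(v_1),\dots,M(v_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_method_intro}]
   It is enough to treat the case when $k$ is the maximal rank of $M$ on $\hat X$.
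   The claim is trivial for $F=0$, so let $r=\br_X(F)\geqslant 1$.
   Choose $p_1,\dots,p_r\in U(K)$ and $F_z=\sum p_j$ as in Lemma~\ref{lem_arc}.

   Extend each $\delta\in\Der_\kk(\CC)$ to $K$ by
   \[
      \delta\Bigl(\sum a_iz^i\Bigr):=\sum\delta(a_i)z^i .
   \]
   This is a derivation of $K$. It preserves $\CC[[z]]$ and commutes with reduction modulo $z$.
   Therefore $\delta F_z$ has coordinates in $\CC[[z]]$, and $\delta F_z\equiv\delta F\pmod z$.

   Let $f$ be an equation of $\hat X$ with coefficients in $\kk$.
   Applying $\delta$ to $f(p_j)=0$ gives $df_{p_j}(\delta p_j)=0$.
   Such equations generate the ideal of $\hat X$, so $\delta p_j\in T_{p_j}$.
   Consequently,
   \begin{equation}\label{equ_columns}
      \im M(\delta F_z)=\im\sum_{j=1}^r M(\delta p_j)\ \subset\ E_{p_1}+\dots+E_{p_r}.
   \end{equation}
   The right hand side does not depend on $\delta$, and by Lemma~\ref{lem_tangent} its dimension is at most $(n+1)kr$.

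   Now choose $\delta_1,\dots,\delta_\tau$ such that $\delta_1F,\dots,\delta_\tau F$ span $D_\kk(F)$.
   The matrix
   \[
      \bigl(M(\delta_1F_z)\mid\dots\mid M(\delta_\tau F_z)\bigr)
   \]
   has entries in $\CC[[z]]$, and by \eqref{equ_columns} its minors of size $(n+1)kr+1$ vanish.
   Its reduction modulo $z$ is the matrix \eqref{equ_block}, which therefore has rank at most $(n+1)kr$.
   The column space of \eqref{equ_block} is $\sum_{v\in D_\kk(F)}\im M(v)$.
\end{proof}

The theorem has a geometric version in which no derivations appear.
It restricts the affine linear spaces contained in the cone over a secant variety.

\begin{cor}\label{cor_linear_systems}
   Let $X\subset\PP(W)$ have dimension $n$, and let $M$ be a matrix of linear forms with rank at most $k$ on $\hat X$, where $k\geqslant 1$.
   Let $\Lambda\subset W$ be a linear subspace and let $H\in W$.
   Then for all $F$ in a dense open subset of $H+\Lambda$ we have
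   \[
      \br_X(F)\ \geqslant\ \frac{1}{(n+1)k}\,\dim\sum_{v\in\Lambda}\im M(v).
   \]
\end{cor}

\begin{proof}
   Choose a basis $F_1,\dots,F_\tau$ of $\Lambda$, and a finitely generated field $\kk$ over which $X$, $H$ and all $F_i$ are defined.
   Choose $t_1,\dots,t_\tau$ algebraically independent over $\kk$.
   By Lemma~\ref{lem_D}(\ref{item_linear}) and Theorem~\ref{thm_method_intro}, the inequality holds for $H+\sum t_iF_i$.
   It is an open condition on $F$.
\end{proof}

\section{Sparse forms}
\label{sec_sparse}

Let $S_d$ be the space of forms of degree $d$ in $x_0,\dots,x_n$, with the coefficients of the monomials as coordinates.
The Veronese variety is defined over $\QQ$ in these coordinates.
For $0\leqslant u\leqslant d$ and $F\in S_d$, the \emph{catalecticant} $\Cat_u(F)$ is the linear map that sends
a homogeneous differential operator $\theta$ of order $d-u$ with constant coefficients to $\theta(F)\in S_u$.
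It is a matrix of linear forms in $F$, and it has rank at most $1$ when $F$ is a power of a linear form.
Hence Theorem~\ref{thm_method_intro} gives
\begin{equation}\label{equ_catalecticant}
   (n+1)\cdot\br(F)\ \geqslant\ \dim\sum_{v\in D_\kk(F)}\im\Cat_u(v).
\end{equation}
The image of $\Cat_u$ at a monomial is spanned by the divisors of degree $u$ of that monomial.

\begin{lemma}\label{lem_covering}
   Let $q\geqslant n$, $m\geqslant 1$ and $u=mq-n(m-1)$.
   Every monomial of degree $u$ divides $x^{m\beta}$ for some exponent vector $\beta$ with $|\beta|=q$.
\end{lemma}

\begin{proof}
   Given $x^\alpha$ with $|\alpha|=u$, put $\beta'_i=\lceil\alpha_i/m\rceil$. Then
   \[
      m|\beta'|\leqslant u+(n+1)(m-1)=mq+m-1,
   \]
   so $|\beta'|\leqslant q$. Increase $\beta'_0$ to obtain $\beta$ with $|\beta|=q$.
\end{proof}

\begin{thm}\label{thm_sparse}
   Let $q\geqslant n$, $m\geqslant 1$, $e\geqslant 0$, and put $d=mq+e$ and $u=mq-n(m-1)$.
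   Suppose $H\in S_d$ has coefficients in $\kk$, and the coefficients of $G\in S_q$ are algebraically independent over~$\kk$.
   Then the form $F=H+x_0^e\,G(x_0^m,\dots,x_n^m)$ satisfies
   \begin{equation}\label{equ_full}
      \sum_{v\in D_\kk(F)}\im\Cat_u(v)=S_u,
   \end{equation}
   and therefore $\br(F)\geqslant N_u/(n+1)$.
\end{thm}

\begin{proof}
   By Lemma~\ref{lem_D}(\ref{item_linear}), the space $D_\kk(F)$ contains all monomials $x_0^e x^{m\beta}$ with $|\beta|=q$.
   By Lemma~\ref{lem_covering}, every monomial of degree $u$ divides one of them.
   This proves \eqref{equ_full}, and the bound follows from \eqref{equ_catalecticant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sparse_intro}]
   Apply Theorem~\ref{thm_sparse} with $\kk=\QQ$, $H=0$ and $e=0$.
   For $u\leqslant d$ we have
   \begin{equation}\label{equ_ratio}
      \frac{N_u}{N_d}=\prod_{i=1}^n\frac{u+i}{d+i}\geqslant\Bigl(\frac ud\Bigr)^n ,
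   \end{equation}
   and here $u/d\geqslant 1-n/q$.
\end{proof}

\begin{cor}\label{cor_perturbation}
   Fix $n\geqslant 1$ and $0<\varepsilon<1$, and let $q=\lceil 2n^2/\varepsilon\rceil$.
   For every sufficiently large $d$ there is a set of $N_q$ monomials of degree $d$ with the following property.
   For every $H\in S_d$, the sum of $H$ and a general linear combination of these monomials
   has border rank at least $(1-\varepsilon)N_d/(n+1)$.
\end{cor}

\begin{proof}
   Write $d=mq+e$ with $0\leqslant e<q$, and take the monomials $x_0^e x^{m\beta}$ with $|\beta|=q$.
   Corollary~\ref{cor_linear_systems} and Lemma~\ref{lem_covering} give the lower bound $N_u/(n+1)$, where $u=mq-n(m-1)$.
   As $d\to\infty$, the number $(u/d)^n$ tends to $(1-n/q)^n\geqslant 1-\varepsilon/2$.
   Now use \eqref{equ_ratio}.
\end{proof}

\begin{rem}
   The number of monomials has to grow at least exponentially with $n$.
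   By \cite[Thm~11.2]{LT10}, a monomial $x^\alpha$ whose largest exponent is $\alpha_0$ has border rank at most
   $\prod_{i\geqslant 1}(\alpha_i+1)\leqslant\bigl(\frac d{n+1}+1\bigr)^n$.
   Border rank is subadditive.
   So for $d\to\infty$, a form of border rank at least $(1-\varepsilon)N_d/(n+1)$ has at least
   $(1-\varepsilon-o(1))\frac{(n+1)^n}{(n+1)!}$ terms.
\end{rem}

Next we allow algebraic relations among the coefficients.

\begin{proof}[Proof of Theorem~\ref{thm_trdeg_intro}]
   Let $q=\deg G$ and $F=G(x_0^m,\dots,x_n^m)$.
   By Lemma~\ref{lem_D}(\ref{item_trdeg}), the space $D_\QQ(F)$ has dimension $\tau$.
   Its elements involve only monomials that occur in $F$.
   Fix a monomial order and choose a basis of $D_\QQ(F)$ with distinct leading monomials.
   Write it as $\set{f_\beta\mid\beta\in B}$, where $f_\beta$ has leading monomial $x^{m\beta}$.
   Then $|B|=\tau$, and every $\beta\in B$ has $|\beta|=q$, $\beta_0\geqslant n$, and $\beta_i\geqslant 1$ for $i\geqslant 1$.

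   Let $s=n(m-1)$.
   For $\gamma_1,\dots,\gamma_n\in\set{0,\dots,m-1}$, put $\gamma_0=s-\gamma_1-\dots-\gamma_n$.
   Then $0\leqslant\gamma_i\leqslant m\beta_i$ for all $i$ and all $\beta\in B$.
   Hence the partial derivative $\partial^\gamma f_\beta$, which has order $s$, is nonzero and has leading monomial $x^{m\beta-\gamma}$.

   For $i\geqslant 1$, the integer $m\beta_i-\gamma_i$ determines both $\beta_i$ and $\gamma_i$.
   These in turn determine $\beta_0$ and $\gamma_0$.
   Thus the $\tau m^n$ forms $\partial^\gamma f_\beta$ have distinct leading monomials, and they are linearly independent.
   The bound follows from \eqref{equ_catalecticant} with $u=mq-s$.

   To see that the constant is optimal, let $G$ be the product of $x_0^nx_1\cdots x_n$
   and a form of degree $q-2n$ with algebraically independent coefficients.
   Then $\tau=N_{q-2n}$.
   For fixed $m$ and $q\to\infty$, the lower bound $\tau m^n/(n+1)$ is asymptotic to the maximal border rank $\lceil N_{mq}/(n+1)\rceil$.
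\end{proof}

The proof of Theorem~\ref{thm_sparse_intro} also applies to partially symmetric tensors.

\begin{thm}\label{thm_segre_veronese}
   Let $X$ be $\PP^{n_1}\times\dots\times\PP^{n_l}$, embedded in multidegree $(m_1q,\dots,m_lq)$, where $q\geqslant\max n_i$.
   Let $G$ be a form of multidegree $(q,\dots,q)$ with coefficients algebraically independent over $\QQ$.
   Let $F\in W$ be obtained from $G$ by raising the variables of the $i$-th group to the power $m_i$, for each $i$.
   Then
   \[
      \br_X(F)\ \geqslant\ \prod_{i=1}^l\Bigl(1-\frac{n_i}{q}\Bigr)^{n_i}\cdot\frac{\dim W}{\dim X+1}.
   \]
\end{thm}

\begin{proof}
   Let $M$ be the catalecticant with values in the forms of multidegree $(u_1,\dots,u_l)$, where $u_i=m_iq-n_i(m_i-1)$.
   It has rank at most $1$ on $\hat X$.
   The space $D_\QQ(F)$ contains every monomial of $F$.
   By Lemma~\ref{lem_covering}, applied in each group of variables, every monomial of multidegree $(u_1,\dots,u_l)$ divides a monomial of $F$.
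   The claim follows from Theorem~\ref{thm_method_intro} and \eqref{equ_ratio}.
\end{proof}

\section{Arbitrary varieties}
\label{sec_any_variety}

On an arbitrary variety we use sums of points in place of monomials.
Let $X$ and $A$ be as in Theorem~\ref{thm_any_variety_intro}, and put $h(j)=\dim A_j$.
We use bases of the spaces $A_j$ that are defined over $\kk$; then $X_d$ is defined over $\kk$.
For $p\in\hat X$, let $\ev_p^j\in A_j^*$ be the evaluation at $p$.
The cone $\hat X_d$ consists of the functionals $\ev^d_p$.

\begin{proof}[Proof of Theorem~\ref{thm_any_variety_intro}]
   Put $\eta=\varepsilon/(2n)$, $s=\lceil\eta d\rceil$ and $u=d-s$.
   For large $j$ the function $h(j)$ is a polynomial of degree $n$. Hence as $d\to\infty$
   \[
      \frac{h(u)}{h(d)}\to(1-\eta)^n\geqslant 1-\frac\varepsilon2
      \qquad\text{and}\qquad
      \frac{h(u)}{h(s)}\to\Bigl(\frac{1-\eta}{\eta}\Bigr)^n<\tau .
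   \]
   So for large $d$ we have $h(u)\geqslant(1-\varepsilon)h(d)$,
   and we can partition $\set{1,\dots,h(u)}$ into sets $J_1,\dots,J_\tau$, possibly empty, each with at most $h(s)$ elements.

   Choose points $p_1,\dots,p_{h(u)}\in\hat X$ such that:
   \begin{itemize}
      \item the functionals $\ev^u_{p_j}$ form a basis of $A_u^*$, and
      \item for each $i$, the functionals $\ev^s_{p_j}$ with $j\in J_i$ are linearly independent.
   \end{itemize}
   Evaluations span the dual of each graded piece of $A$.
   So each of these conditions defines a nonempty open subset of the irreducible variety $\hat X^{h(u)}$.
   As $\kk$ is algebraically closed, we can satisfy all of them with points defined over $\kk$. Put
   \[
      F_i:=\sum_{j\in J_i}\ev^d_{p_j}.
   \]

   For $v\in A_d^*$, let $M(v)\colon A_s\to A_u^*$ send $a$ to the functional $b\mapsto v(ab)$.
   This is a matrix of linear forms with rank at most $1$ on $\hat X_d$.
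   We have
   \[
      M(F_i)(a)=\sum_{j\in J_i}a(p_j)\ev^u_{p_j}.
   \]
   By the second condition, the values $a(p_j)$ for $j\in J_i$ can be prescribed arbitrarily.
   Thus $\im M(F_i)$ contains $\ev^u_{p_j}$ for every $j\in J_i$.
   By the first condition, $\sum_i\im M(F_i)=A_u^*$.
   Lemma~\ref{lem_D}(\ref{item_linear}) and Theorem~\ref{thm_method_intro} now give
   \[
      \br_{X_d}\Bigl(\sum t_iF_i\Bigr)\geqslant\frac{h(u)}{n+1}\geqslant(1-\varepsilon)\frac{h(d)}{n+1}. \qedhere
   \]
\end{proof}

\section{Back to cacti}
\label{sec_cacti}

We first determine what the method says about a finite scheme in place of a set of points.
For a finite subscheme $R\subset\PP^n$, let $2R$ be the subscheme defined by the square of its ideal sheaf.
Let $\linspan{\nu_d(R)}\subset S_d$ denote the linear span of its Veronese image.

\begin{prop}\label{prop_double}
   If $F\in\linspan{\nu_d(R)}$, then $D_\QQ(F)\subset\linspan{\nu_d(2R)}$, and for every $u\leqslant d$
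   \[
      \dim\sum_{v\in D_\QQ(F)}\im\Cat_u(v)\ \leqslant\ \deg 2R .
   \]
\end{prop}

\begin{proof}
   Derivations commute with linear changes of variables over $\QQ$.
   After such a change, we may assume that $R$ lies in the standard affine chart $\Spec P$, where $P=\CC[y_1,\dots,y_n]$.
   Let $I\subset P$ be the ideal of $R$.
   Apolarity and dehomogenisation identify $S_d$ with the dual of $P_{\leqslant d}$, and this identification is defined over $\QQ$.
   The condition $F\in\linspan{\nu_d(R)}$ means that $F$ extends to a linear functional $\lambda$ on $P$ that vanishes on $I$.

   Let $\delta\in\Der_\QQ(\CC)$. For $f\in P$, let $f^\delta$ be obtained by applying $\delta$ to the coefficients of $f$, and put
   \[
      \lambda^\delta(f):=\delta(\lambda(f))-\lambda(f^\delta).
   \]
   By the Leibniz rule, $\lambda^\delta$ is $\CC$-linear.
   It agrees with $\delta F$ on the monomials of degree at most $d$, so it extends $\delta F$.
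   If $a,b\in I$, then both $ab$ and $(ab)^\delta=a^\delta b+ab^\delta$ lie in $I$.
   Hence $\lambda^\delta$ vanishes on $I^2$, which proves the first claim.

   The image of $\Cat_u(\delta F)$ consists of the functionals $b\mapsto\lambda^\delta(ab)$ on $P_{\leqslant u}$, for $a\in P_{\leqslant d-u}$.
   For every $\delta$, these functionals lie in the image of the restriction map $(P/I^2)^*\to P_{\leqslant u}^*$.
   This image has dimension at most $\deg 2R$.
\end{proof}

If $R$ is reduced, then $\deg 2R=(n+1)\deg R$, and this is the factor $n+1$ of Theorem~\ref{thm_method_intro}.
For a nonreduced scheme the ratio $\deg 2R/\deg R$ can be much larger.
The differential rank method bounds $\deg 2R$ from below, and the cactus barrier only limits lower bounds on $\deg R$.
The next statement shows how far apart these two degrees can be.

\begin{cor}\label{cor_schemes}
   Let $F=G(x_0^m,\dots,x_n^m)$ be as in Theorem~\ref{thm_sparse_intro}, and put $u=d-n(m-1)$.
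   Let $R$ be any finite scheme with $F\in\linspan{\nu_d(R)}$.
   Then $\deg 2R\geqslant N_u$, and every smoothable subscheme of $\PP^n$ containing $R$ has degree at least $N_u/(n+1)$.
\end{cor}

\begin{proof}
   The first claim follows from \eqref{equ_full} and Proposition~\ref{prop_double}.
   Every element of the span of a smoothable scheme of degree $r$ has border rank at most $r$, see \cite{BB14}.
   So the second claim follows from Theorem~\ref{thm_sparse_intro}.
\end{proof}

By \cite[Thm~3]{BR13} there is such an $R$ of degree at most $2N_{\lfloor d/2\rfloor}$.
For large $q$ and $m$, any smoothable scheme containing this $R$ is therefore longer by a factor of at least about $2^{n-1}/(n+1)$.

Finally, we show that additive rank methods cannot dispense with irrational constants.

\begin{prop}[Barrier for additive rank methods]\label{prop_additive_barrier}
   Suppose the rational points of $\hat X$ are Zariski dense in $\hat X$, and let $g$ be as in the cactus barrier.
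   Let $\Phi$ be any additive map from $W$ to complex matrices of a fixed size, with $\rk\Phi(p)\leqslant k$ for all $p\in\hat X$.
   If the coordinates of $F\in W$ span a $\QQ$-vector space of dimension $\tau$, then
   \[
      \rk\Phi(F)\leqslant\tau\cdot k\cdot g .
   \]
\end{prop}

\begin{proof}
   Write $F=t_1F_1+\dots+t_\tau F_\tau$ with $t_i\in\CC$ and $F_i\in\QQ^N$.
   For each $i$, the map $v\mapsto\Phi(t_iv)$ on $\QQ^N$ is additive, hence $\QQ$-linear.
   It is therefore the restriction of a matrix $M_i$ of linear forms on $W$.
   If $p$ is a rational point of $\hat X$, then $t_ip\in\hat X$, so $\rk M_i(p)\leqslant k$.
   By density, $M_i$ has rank at most $k$ on all of $\hat X$.
   The cactus barrier gives $\rk M_i(F_i)\leqslant kg$, and we have $\Phi(F)=\sum M_i(F_i)$.
\end{proof}

For forms with rational coefficients, additive rank methods thus obey the same barrier as linear ones.
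To prove nearly maximal rank for forms of large degree in $n+1$ variables,
they need at least about $2^{n-1}/(n+1)$ coefficients that are linearly independent over $\QQ$.
By Theorem~\ref{thm_sparse_intro}, a number of coefficients that depends only on $n$ and $\varepsilon$ is enough.

\end{document}
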